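# Two-Loop Critical Dynamics of Non-Reciprocally Coupled Conserved Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two conserved order parameters with non-reciprocal biquadratic couplings have, at one loop, a two-parameter family of fixed points, so that their exponents appear to depend on microscopic details. We derive the complete two-loop flow functions of this model for the symmetry $O(n_1)\otimes O(n_2)$ in $d=4-\epsilon$ dimensions. For $n_1=n_2$, we show that none of the one-loop non-equilibrium fixed points survives as a stable fixed point at a finite ratio of diffusivities. Equilibrium is not robust either: at the isotropic Model B fixed point, non-reciprocity is relevant, with an exponent that we obtain in closed form. A stable non-equilibrium fixed point does exist for $(n_1,n_2)=(2,5)$, where the coupling becomes one-way and the driven field inherits the exponents $\eta$ and $z$ of its driver. For non-conserved dynamics, the same vertex corrections show that the symmetric non-equilibrium fixed points proposed for coupled Ising models are not fixed points of the complete two-loop flow.

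## I. Introduction

Violations of detailed balance are often irrelevant at a critical point [1, 2]. This remains true for some non-reciprocal vector models [3] and fails for others [4]. A simple setting for the question is a pair of order parameters, each of which shifts the mass of the other, with independent coefficients $g_{12}$ and $g_{21}$.

For non-conserved fields, Young *et al.* [5, 6] found that couplings of equal sign lead back to equilibrium, while opposite signs produce new fixed points. They also found fixed points with one-way coupling [6]. Their calculation combines two-loop propagators with one-loop vertices. It omits the two-loop renormalisation of $g_{21}/g_{12}$, whose existence they note.

Sezik and Pruessner [7] introduced the conserved model and renormalised it to one loop. At that order neither the non-reciprocity ratio $\sigma$ nor the ratio of diffusivities $w$ flows, and the fixed points depend on both. They pointed out that a full two-loop calculation is needed, for their model and for that of Refs. [5, 6]. A similar dependence on unrenormalised parameters arises in the non-reciprocal Cahn–Hilliard model [8].

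Here we carry out that calculation and determine which fixed points survive. The results hold within the perturbative renormalisation group (RG), for small $\epsilon$, with $w$ finite and non-zero as $\epsilon\to0$.

Section II defines the model and its diagrammatic rules. Section III presents the flow functions, fixed points and exponents, and Sec. IV concludes. The diagrams are evaluated in Appendix A, and the statements about the flow are proved in Appendix B.

## II. Setup

### A. Model

The fields $\boldsymbol\phi_i\in\mathbb R^{n_i}$, with $i\in\{1,2\}$ and $j\neq i$, obey

$$
\dot{\boldsymbol\phi}_i=\nabla^2\Big[r_i-D_i\nabla^2+\frac{u_i}{6}\boldsymbol\phi_i^2+\frac{g_{ij}}2\boldsymbol\phi_j^2\Big]\boldsymbol\phi_i+\sqrt{2\Gamma_i}\,\boldsymbol\xi_i . \tag{1}
$$

The noise components are independent and Gaussian, with correlator $-\nabla^2\delta(\mathbf x-\mathbf x')\delta(t-t')$. Reference [7] treats $n_1=n_2$. We work at the multicritical point, where both fields are massless.

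Rescaling $\boldsymbol\phi_i$ by $\sqrt{\Gamma_i/D_i}$ leaves the parameters

$$
U_i=\frac{u_i\Gamma_i}{3(4\pi)^{d/2}D_i^2},\qquad g_i=\frac{g_{ij}\Gamma_j}{(4\pi)^{d/2}D_1D_2},\qquad w=\frac{D_1}{D_2},\qquad \tau_i=\frac{r_i-r_{i,c}}{D_i}. \tag{2}
$$

In the notation of Ref. [7], $3U_i=\tilde u_i$, $g_1=\tilde g_{12}$ and $g_2=\tilde g_{21}$. Coupled fields obey detailed balance when $\sigma=g_2/g_1$ equals one. We abbreviate

$$
p=\frac{w}{1+w},\quad q=1-p,\quad \delta=g_2-g_1,\quad \bar g=pg_1+qg_2,\quad \hat U_i=(n_i+2)U_i .
$$

Exchanging the species maps $p\leftrightarrow q$ and $\delta\to-\delta$.

### B. Field Theory

Let $\Delta_i(\mathbf k)=D_ik^4$. After the rescaling, a correlation line is $k^{-2}e^{-\Delta_i|t|}$. A response line, together with the factor $D_ik^2$ of the vertex that emits it, is $k^{-2}\Delta_i\,\theta(t)e^{-\Delta_it}$.

We need only vertex functions with one external response leg. Call the vertex carrying that leg the *root*. Every other vertex emits exactly one response line, which ends on a later vertex.

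We use the standard decomposition into time orderings [9], visiting the vertices backwards in time from the root. At zero external frequency, each time interval contributes $1/\sum\Delta$, where the sum runs over the lines joining visited to unvisited vertices. This gives the following rule.

*A dynamic diagram is the static diagram multiplied by a weight. Starting at the root, repeatedly choose a line leading to an unvisited vertex, with probability proportional to its rate $\Delta$. A mixed vertex takes the value $g_i$ if it is reached along a line of species $i$, the root being reached along its response leg. The weight is the expected product of these values.*

For $g_1=g_2$ the probabilities sum to one and the static theory is recovered.

## III. Renormalisation Group Procedure

### A. Renormalisation Scheme

We use minimal subtraction at the scale $\mu$, and from now on all couplings are renormalised and dimensionless. Because the fields are conserved, the time derivative and the noise vertex need no counterterms [7]. The couplings (2) therefore flow only through vertex corrections and through $\eta_i=-\mu\,\partial_\mu\ln D_i$.

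Our input from statics is the two-loop result for the interaction $\lambda_{abcd}\phi^a\phi^b\phi^c\phi^d/4!$, with $(4\pi)^2$ absorbed into $\lambda$ [10]:

$$
\beta_{abcd}=-\epsilon\lambda_{abcd}+\sum_{3}\lambda_{abef}\lambda_{efcd}-\sum_{6}\lambda_{abef}\lambda_{cegh}\lambda_{dfgh}+\frac12\sum_4\eta_{ae}\lambda_{ebcd}. \tag{3}
$$

The sums run over inequivalent arrangements of the external legs, and $\eta_{ab}=\lambda_{aefg}\lambda_{befg}/6$.

The dynamic corrections are finite four-dimensional integrals. For a unit vector $\mathbf k$, put $x=\mathbf l^2$ and $y=(\mathbf l+\mathbf k)^2$, and define

$$
\langle F\rangle=\int\frac{d^4l}{\pi^2}\frac{F(x,y)}{xy},\qquad s=x^2+y^2,\qquad M=qx^2+py^2,\qquad P=\frac{p}{p+qs}. \tag{4}
$$

The measure is positive and symmetric under $x\leftrightarrow y$. We need the following functions of $w$:

$$
\begin{aligned}
a&=\langle P\rangle, & Y&=\langle P(1-P)\rangle, & S&=2\langle P(1-P)(4P-1)\rangle,\\
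b&=p+\Big\langle\frac{py^2}{q+M}-p\Big\rangle, & c&=\Big\langle\frac{pq\,y^2}{(q+M)^2}\Big\rangle, & Z&=\Big\langle\frac{pq\,y^2}{(p+M)(q+M)}\Big\rangle,\\
J&=\Big\langle\frac{pq\,s}{(1+s)(p+qs)}\Big\rangle, & e&=a-Y, & X&=c+2J .
\end{aligned}\tag{5}
$$

On these functions, the subscript $1$ means evaluation at $w$ and the subscript $2$ evaluation at $1/w$.

### B. 2-Loop Renormalisation

The calculation in Appendix A gives

$$
\begin{aligned}
\eta_1={}&\tfrac12\big[\hat U_1U_1+n_2g_1(g_2-\delta S_1)\big],\\
\beta_w={}&w(\eta_2-\eta_1),\\
\beta_{g_1}={}&g_1\big[-\epsilon+4\bar g+\hat U_1+\hat U_2-V_1+\eta_1+\eta_2\big],\\
\beta_{U_1}={}&(-\epsilon+2\eta_1)U_1+(n_1+8)U_1^2+n_2g_1g_2-(10n_1+44)U_1^3\\
&-3n_2U_1g_1\big[2g_2-\delta(a_1+e_1)\big]-2n_2g_1g_2\big[2g_2-\delta(2b_1+c_1)\big],\\
\beta_{\tau_1}={}&\big[-2+\hat U_1+\eta_1-3\hat U_1U_1-n_2g_1(g_2-\delta e_1)\big]\tau_1\\
&+n_2g_1\big[1-2g_2+2\delta(b_1+c_1)\big]\tau_2 .
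\end{aligned}\tag{6}
$$

The quadratic form $V_1$ is listed in Table I. The remaining flow functions follow by exchanging the species.

With $\ell=-\ln\mu$, which grows towards the infrared, the non-reciprocity flows according to

$$
\frac{d\ln|\sigma|}{d\ell}=V_2-V_1=(g_1-g_2)\,R, \tag{7}
$$

where

$$
R=g_1(n_2Y_1+8pZ_1)+g_2(n_1Y_2+8qZ_2)-2\hat U_1X_2-2\hat U_2X_1 . \tag{8}
$$

The functions $X$, $Y$ and $Z$ are positive. For positive couplings, the cross-couplings therefore push $\sigma$ towards one and the self-couplings push it away.

At $w=1$, the symmetry $x\leftrightarrow y$ gives $c=Z=J=Y/2$. Hence

$$
R=\kappa\big[(n_2+2)g_1+(n_1+2)g_2-3\hat U_1-3\hat U_2\big],\qquad \kappa=Y(1)=\frac{\ln(2+\sqrt3)}{2\sqrt3}\approx0.3802 . \tag{9}
$$

There are three checks on these results.

1. The one-loop terms agree with Ref. [7].
2. At $w=1$ the three lines of the sunset diagram must carry equal weight, which requires $S(1)=1/3$. Direct integration confirms this, Eq. (A4).
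3. Take $n_1=n_2=1$, $u_1=u_2=g_{12}=g_{21}$, $r_1=r_2$ and $D_1=D_2$, but $\Gamma_1\neq\Gamma_2$. Then $\phi_1\pm\phi_2$ are two Ising Model B fields coupled only through their noises. All four couplings must therefore flow at the Ising rate $-\epsilon+3u-\frac{17}3u^2$, with $u=g_1+g_2$, and $\eta_i$ must equal $u^2/6$. Setting $w=1$, $3U_1=g_2$ and $3U_2=g_1$ in Eqs. (6) reproduces this for every $\sigma$.

### C. Fixed Points of the RG flow

Let $n_1=n_2=n$. The one-loop fixed points that are stable at fixed $\sigma$ and $w$ were found in Ref. [7]. They are the decoupled point, for $n>4$, and the surface $\mathcal M$ defined by

$$
U_1=U_2=U>\frac{\epsilon}{12},\qquad (n+8)U^2+ng_1g_2=\epsilon U,\qquad 4\bar g+2(n+2)U=\epsilon . \tag{10}
$$

Every eigenvalue at the decoupled point is of order $\epsilon$, so it remains stable.

The surface $\mathcal M$ attracts at a rate of order $\epsilon$, while the motion along it is of order $\epsilon^2$. Its compact parts therefore persist as a slow manifold [11], on which to leading order

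$$
\frac{d\ln|\sigma|}{d\ell}=(g_1-g_2)R,\qquad \frac{d\ln w}{d\ell}=\frac n2(g_1-g_2)(g_1S_1+g_2S_2). \tag{11}
$$

These equations do not depend on the scheme. Redefining $\sigma$ or $w$ at first order in the couplings adds only multiples of the one-loop flow functions, which vanish on $\mathcal M$.

Appendix B establishes the following four statements.

**(i)** *For every $n\geq1$, the flow (11) has no stable fixed point with $\sigma\neq1$.* For $\sigma<0$ it has no fixed point at all, which removes in particular the additional stable branch found in Ref. [7]. For $\sigma=0$ and $n<4$ it has exactly one, a saddle at some $w_0\in(1/3,3/8)$.

**(ii)** *For $n=1$ and $n=3$, the line of equilibrium fixed points $\sigma=1$ is unstable to non-reciprocity throughout $1/3\le w\le3$.* Every trajectory that starts with $0<\sigma<1$ and $w\ge3/8$ nevertheless ends on this line, at a finite $w_\infty>3$. Along these trajectories, detailed balance is restored only after the two time scales have moved apart.

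**(iii)** *For $n<4$ and $\sigma<0$, either $|\ln w|$ or $U/\epsilon$ is unbounded along every trajectory*, apart from those that end at the saddle in (i) or at its mirror image.

**(iv)** *For $(n_1,n_2)=(2,5)$ there is a stable non-equilibrium fixed point*, located at

$$
U_1=\frac{\epsilon}{10},\quad U_2=\frac{\epsilon}{13},\quad g_1=\frac{1+w^*}{w^*}\,\frac{\epsilon}{65},\quad g_2=0, \tag{12}
$$

where $w^*\in(1,64)$ solves $S(w)=6p^2/5$. It attracts small $g_2$ of either sign.

### D. Scaling Exponents

Conservation implies $z_i=4-\eta_i$, and the response and correlation functions share the exponent $\eta_i$ [7]. The first of Eqs. (6) gives these exponents to order $\epsilon^2$.

The subspace $\sigma=1$ is invariant. At an equilibrium fixed point with $g_1=g_2=g$, a small non-reciprocity therefore grows as $\sigma-1\propto e^{y_\sigma\ell}$, with $y_\sigma=-gR$.

At the isotropic $O(N)$ fixed point, with $N=n_1+n_2$, we have $w=1$ and $U_i=g=\epsilon/(N+8)$. Equation (9) then gives

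$$
y_\sigma=\frac{\ln(2+\sqrt3)}{\sqrt3}\,\frac{N+4}{(N+8)^2}\,\epsilon^2+\mathcal O(\epsilon^3)>0 . \tag{13}
$$

Thus an arbitrarily small temperature difference between two groups of components is a relevant perturbation of $O(N)$ Model B, even after both masses have been retuned. For $n_1=n_2=3$, the equilibrium point $U=3\epsilon/34$, $g=\epsilon/34$, $w=1$ has $y_\sigma=20\kappa\epsilon^2/289$.

At the fixed point (12), the field $\boldsymbol\phi_2$ is an autonomous $O(5)$ Model B. Since $w^*$ is finite, $\beta_w=0$ forces

$$
\eta_1=\eta_2=\eta_{O(5)},\qquad z_1=z_2=4-\eta_{O(5)} \tag{14}
$$

to all orders. The two-component field thus has $\eta_1=7\epsilon^2/338+\mathcal O(\epsilon^3)$, in place of its equilibrium value $\epsilon^2/50+\mathcal O(\epsilon^3)$.

### E. Non-Conserved Dynamics

For Model A dynamics the rates are proportional to $k^2$. The vertex calculation is unchanged after replacing $x^2,y^2$ by $x,y$ in the weights. Equation (9) then holds with $\kappa$ replaced by $2\ln(4/3)$, as shown below Eq. (A5).

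The temperatures now renormalise as well. This is the contribution computed in Eq. (10d) of Ref. [6]. In our variables, at $w=1$, it adds $2\ln(4/3)(n_2g_1+n_1g_2)$ to $R$. The complete two-loop flow at $w=1$ is therefore

$$
\frac{d\ln|\sigma|}{d\ell}=2\ln\tfrac43\,(g_1-g_2)\big[2(n_2+1)g_1+2(n_1+1)g_2-3\hat U_1-3\hat U_2\big]. \tag{15}
$$

For $n_1=n_2<4$, the truncated flow has fixed points at $w=1$, $g_2=-g_1\ne0$ and $\hat U_i=\epsilon/2$. For $n=1$ these are the fixed points of Ref. [5]. There the right-hand side of Eq. (15) equals $-12\ln(4/3)\,\epsilon g_1$, which is non-zero and of the same order as the terms previously retained. These points are therefore not fixed points.

At the isotropic fixed point, Eq. (15) gives

$$
y_\sigma=\frac{2\ln(4/3)}{N+8}\,\epsilon^2+\mathcal O(\epsilon^3)>0 . \tag{16}
$$

The temperature flow alone would give $-2N\ln(4/3)\,\epsilon^2/(N+8)^2$. The vertex corrections reverse this sign, so the isotropic Model A point is unstable too.

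## IV. Conclusion

The two-loop terms lift the degeneracy of the one-loop non-equilibrium fixed points. For the $O(n)\otimes O(n)$ model of Ref. [7], none of them remains stable, and non-reciprocity also destabilises the isotropic equilibrium point. Unequal numbers of components can stabilise a non-equilibrium fixed point, as the case $O(2)\otimes O(5)$ shows.

Three questions remain open.

- We have not determined where the trajectories in (iii) end. Since $a(w)$ grows like $\ln w$, the expansion must be resummed once $|\ln w|\sim1/\epsilon$, and fixed points with $z_1\neq z_2$ are not excluded.
- We have not treated the marginal edge $U=\epsilon/12$, which contains the isotropic point for $n=2$.
- For non-conserved dynamics, we have not classified the fixed points away from $w=1$.

We make no claim about the extrapolation to $d=3$.

## Appendix A: Details of the Loop Calculation

### 1. Vertices

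At zero external momentum, the weight of a chain of bubbles is a product of constants. As in statics, such chains leave no simple pole after subtraction.

The remaining two-loop diagram has a vertex $A$ with two external legs and vertices $B$ and $C$ with one each. The lines $AB$ and $AC$ carry momentum $\mathbf k$. The two lines $BC$ carry $\mathbf l$ and $\mathbf l+\mathbf k$.

The weight $W$ of this diagram is homogeneous of degree zero, and $W=W_\infty+\mathcal O(k/l)$ at large $l$. We split it into two parts.

- The constant $W_\infty$ is the product of the one-loop weights of the subdiagram $BC$ and of the reduced diagram. It multiplies both the static diagram and its counterterm, and so contributes $-W_\infty$ to the flow function, by Eq. (3).
- The remainder has no subdivergence. With its symmetry factor, it adds $\frac12\langle W-W_\infty\rangle\int_{\mu^2}dk^2/k^2$ to the vertex, and so contributes $-\langle W-W_\infty\rangle$.

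Each term of the six-fold sum in Eq. (3) is thus weighted by

$$
K[W]=W_\infty+\langle W-W_\infty\rangle . \tag{A1}
$$

**Table I.** Two-loop contributions to the vertex $g_1$. The form $V_1$ is the sum over rows of the product of the last two columns. In rows 7–12, the external leg at $B$ belongs to species 1.

| Row | Legs at $A$ | Root | Species of $(AB,AC;BC,BC)$ | Static factor | $K[W]/g_1$ |
|---|---|---|---|---|---|
| 1 | 1,1 | $A$ | (1,1;1,2) | $2\hat U_1$ | $g_1+\delta b_2$ |
| 2 | 1,1 | $A$ | (2,2;1,1) | $n_1$ | $g_2(g_1+\delta a_2)$ |
| 3 | 1,1 | $A$ | (2,2;2,2) | $3\hat U_2U_2$ | $1$ |
| 4 | 2,2 | $B$ | (2,2;1,2) | $2\hat U_2$ | $g_2-\delta(b_1+c_1)$ |
| 5 | 2,2 | $B$ | (1,1;2,2) | $n_2$ | $g_1(g_2-\delta e_1)$ |
| 6 | 2,2 | $B$ | (1,1;1,1) | $3\hat U_1U_1$ | $1$ |
| 7 | 1,2 | $A$ | (1,2;1,1) | $2\hat U_1$ | $g_1+\delta(q+pa_2)$ |
| 8 | 1,2 | $A$ | (1,2;2,2) | $2\hat U_2$ | $g_2-\delta(p+qa_1)$ |
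| 9 | 1,2 | $A$ | (2,1;1,2) | $4$ | $g_1g_2+\delta(qg_2b_2-pg_1b_1)$ |
| 10 | 1,2 | $B$ | (1,2;1,1) | $2\hat U_1$ | $g_1+\delta(q+pa_2-2J_2)$ |
| 11 | 1,2 | $B$ | (1,2;2,2) | $2\hat U_2$ | $g_2-\delta(p+qa_1)$ |
| 12 | 1,2 | $B$ | (2,1;1,2) | $4$ | $\bar g(g_2-\delta b_1)+\delta g_2f_1$ |

To obtain the last column, measure rates in units of $(D_1+D_2)k^4$.

For root $A$, the first choice is between $AB$ and $AC$. The second is between the remaining one of these and the two lines $BC$. If only one of those three lines belongs to species $i$, its weight under $K$ is $a_i$ when it carries $\mathbf k$, and $b_i$ otherwise. This gives rows 1–3 and 7–9.

For root $B$, row 6 is immediate and the others are as follows.

*Row 4.* The vertex $C$ is reached along species 1 with probability $\frac{py^2}{q+M}\big(1+\frac q{q+M}\big)$, which gives $b_1+c_1$.

*Row 5.* The corresponding probability is $P^2$, which gives $e_1$.

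*Row 10.* The last vertex is reached along species 2 with probability

$$
\frac{qs}{1+s}+\frac{q}{(1+s)(q+ps)}=q+\frac{pq}{q+ps}-\frac{2pqs}{(1+s)(q+ps)} .
$$

*Row 11.* The vertex $A$ is reached along species 1 with probability $P+(1-P)p=p+qP$.

*Row 12.* Separating the cases in which $A$ or $C$ is visited first,

$$
\frac W{g_1}=\frac{q\,g_2}{q+M}\Big(g_1+\frac{\delta\,qx^2}{p+M}\Big)+\bar g\,\frac{qx^2g_2+py^2g_1}{q+M}.
$$

This gives the tabulated entry, with

$$
f_1=pq^2\Big\langle\frac{x^2-y^2-1}{(p+M)(q+M)}\Big\rangle .
$$

We now form $V_1-V_2$. Rows 3, 6 and 9 cancel against their images. Rows 1, 4, 7, 8, 10 and 11 leave $-2\delta(\hat U_1X_2+\hat U_2X_1)$. Rows 2 and 5 leave $\delta(n_1g_2Y_2+n_2g_1Y_1)$. Row 12 leaves $4\delta[\bar g(1-b_1-b_2)+g_2f_1+g_1f_2]$.

To simplify the last term, note that

$$
1-b_1-b_2=\Big\langle1-\frac{py^2}{q+M}-\frac{qx^2}{p+M}\Big\rangle=pq\Big\langle\frac{1+s}{(p+M)(q+M)}\Big\rangle .
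$$

It follows that $q(1-b_1-b_2)+f_1=2qZ_2$. Together with the image of this identity, this proves Eqs. (7) and (8).

For $U_1$, the assignments $(1,1;2,2)$ and $(2,2;1,2)$ have static factors $3n_2U_1$ and $2n_2$ for each type of root. Their weights are:

- for root $A$, $g_1(g_2-\delta a_1)$ and $g_1g_2(g_2-\delta b_1)$;
- for root $B$, $g_1(g_2-\delta e_1)$ and $g_1g_2[g_2-\delta(b_1+c_1)]$.

For $\tau_1$, the vertex $A$ is replaced by a mass insertion, and the probabilities are those of rows 4–6. The static factors are $2n_2\tau_2$, $n_2\tau_1$ and $3\hat U_1U_1\tau_1$.

### 2. Propagator

The mixed sunset diagram of species 1 has one line of species 1 and two of species 2. Its weight is $g_1(g_2-\delta P)$, and its constant part is static.

In the part containing $P$, route the external momentum $\mathbf k_0$ through the line of species 1. Write $u=(\mathbf k+\mathbf k_0)^2$ and $z=\mathbf k^2$. The inner integral, multiplied by this line, is $F(u)=a(wu^2/z^2)/u$.

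The term of order $k_0^2$ has no subdivergence. Its angular average in four dimensions is

$$
k_0^2\Big(F'+\frac z2F''\Big)=\frac{k_0^2}2(uF)''\Big|_{u=z}=-\frac{k_0^2}{2z^2}\,S,\qquad S=-t^2\partial_t^2a(t^2)\Big|_{t^2=w}.
$$

Since $t\partial_tP=2P(1-P)$, this is the function $S$ of Eq. (5). The outer integral gives $-Sk_0^2\ln(\Lambda/\mu)$ with a cutoff $\Lambda$, which is $S$ times the static value. This yields $\eta_1$ in Eqs. (6).

### 3. Evaluation of the integrals

In terms of $x$ and $y$, the measure is

$$
\frac{d^4l}{\pi^2}=\frac{dx\,dy}{2\pi}\sqrt{2(x+y)-1-(x-y)^2}.
$$

Put $(x,y)=r(\cos\theta,\sin\theta)$, $\rho=\sin\theta+\cos\theta$ and $\xi=\sin\theta-\cos\theta$. Then $\rho^2+\xi^2=2$ and $d\xi=\rho\,d\theta$.

The radial integral follows from partial fractions and

$$
\int_{r_-}^{r_+}\frac{\sqrt{(r-r_-)(r_+-r)}}{r+\zeta}\,dr=\pi\Big[\zeta+\frac{r_++r_-}2-\sqrt{(\zeta+r_-)(\zeta+r_+)}\Big],
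$$

used at $\zeta=0$ and $\zeta=i\sqrt w$. The result is

$$
a=\int_0^{\pi/2}d\theta\,\frac{\operatorname{Re}\Phi-1}{\sin2\theta},\qquad \Phi^2=1-w\xi^2+2i\sqrt w\rho=me^{i\psi},\quad 0<\psi<\pi. \tag{A2}
$$

With $t=\sqrt w$, we have $\partial_t^2\Phi=2\sin2\theta/\Phi^3$ and $2w\partial_w\Phi^2=\Phi^2-1-w\xi^2$. Therefore

$$
S=-2w\int_0^{\pi/2}d\theta\operatorname{Re}\Phi^{-3},\qquad wS'=\frac S4-\frac{3w}2\int_0^{\pi/2}d\theta\,(1+w\xi^2)\operatorname{Re}\Phi^{-5}. \tag{A3}
$$

At $w=1$ we have $\Phi=\rho+i$. Using $Y=wa'$,

$$
a(1)=\ln2,\qquad Y(1)=\frac12\int_{-1}^1\frac{d\xi}{3-\xi^2}=\kappa,\qquad S(1)=2\int_{-1}^1\frac{(1+\xi^2)\,d\xi}{(3-\xi^2)^3}=\frac13 . \tag{A4}
$$

We also need averages of functions of $h=x+y$. Write $1/(xy)=(1/x+1/y)/h$, and average over spheres of radius $L$ centred at $-\mathbf k/2$. On such a sphere $h=2L^2+1/2$, and the mean of $1/x$ is $1/\max(L^2,1/4)$. With $(x-y)^2=h^2-4xy$, this gives

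$$
\langle F(h)\rangle=\int_{1/2}^\infty\frac{dh}h\min(2h-1,1)F,\qquad\langle(x-y)^2F(h)\rangle=\frac12\int_{1/2}^\infty dh\,\min(2h-1,1)^2F. \tag{A5}
$$

For non-conserved dynamics $s$ is replaced by $h$, so that $Y(1)=\langle h/(1+h)^2\rangle=2\ln(4/3)$.

## Appendix B: Analysis of the two-loop flow functions

Couplings are measured in units of $\epsilon$. We write $X_+=X_1+X_2$, and similarly $J_+$, $c_+$ and $Z_+$.

### 1. Elementary bounds

We have $J_+=pq\langle s/[(p+qs)(q+ps)]\rangle$, and the denominator lies between $pq(1+s)^2$ and $(1+s)^2/4$. The denominators of $c_1$ and $c_2$ are squares of two quantities that sum to $1+s$, so convexity gives $c_+\geq8pq\langle y^2/(1+s)^2\rangle$. Thus

$$
4pq\kappa\le J_+\le\kappa,\qquad c_+\ge4pq\kappa,\qquad X_+\geq12pq\kappa,\qquad X_+\ge(2+4pq)J_+ . \tag{B1}
$$

Inserting $h^2/2\le s\le h^2$ into Eq. (A5) gives

$$
\frac p4\le Y\le1,\qquad a\ge\tfrac12\ln(1+w)+p(1-\ln2). \tag{B2}
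$$

The integrands of $c$ and $J$ are bounded by the integrable function $1/(1+x^2)$, and they vanish pointwise as $w\to0$ or $\infty$. Hence $X_+\to0$ in both limits.

### 2. The sign of $R$

We show that *$R<0$ on $\mathcal M$ for $1/3\le w\le3$, except possibly when $n=2$ and $\sigma>0$.*

By symmetry take $1/4\le p\le1/2$, so that $pq\ge3/16$. Put $G_1=pg_1$, $G_2=qg_2$ and $G=\max(G_1,G_2,0)$. Eliminating $\epsilon$ from Eq. (10) gives

$$
(4-n)U^2-4(G_1+G_2)U+\frac{nG_1G_2}{pq}=0,\qquad(4-n)U>2(G_1+G_2). \tag{B3}
$$

Suppose first that $G_1>0\ge G_2$; the reverse case is identical. The equality reads

$$
G_2\Big(\frac{nG_1}{pq}-4U\Big)=U\big[4G_1-(4-n)U\big].
$$

The two brackets cannot both be positive, so $G\le U\max\{4pq/n,(4-n)/4\}$.

If both $G_i$ are positive, then $n<4$, and the equality reads

$$
\big[(4-n)U-4G_1\big]\big[(4-n)U-4G_2\big]=G_1G_2\Big[16-\frac{n(4-n)}{pq}\Big].
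$$

For $n=1,3$ the right-hand side is non-negative. The two factors on the left have a positive sum, so $G\le(4-n)U/4$.

Since $n(4-n)\le n+2$ for integer $n$, in all these cases

$$
nG\le\tfrac43(n+2)pq\,U. \tag{B4}
$$

Next, both $p+qs$ and $q+ps$ are at least $p(1+s)$, so $Y_i\le J_i/p$. The function $1/[(p+M)(q+M)]$ is convex in $M=(x^2/s)\,qs+(y^2/s)\,ps$, which gives $Z_+\le J_1/(2q)+J_2/(2p)$. Therefore

$$
pq\Big(\frac{Y_1}p+\frac{Y_2}q+8Z_+\Big)\le\Big(\frac qp+4p\Big)J_1+(1+4q)J_2\le4J_+ .
$$

By Eq. (B1), $X_+\ge11J_+/4$. Inserting these bounds into Eq. (8),

$$
R\le\frac{4nGJ_+}{pq}-2(n+2)UX_+\le(n+2)UJ_+\Big(\frac{16}3-\frac{11}2\Big)<0 .
$$

### 3. Properties of $S$

Let $C=\cos\psi$. We use

$$
\cos\tfrac{3\psi}2=(2C-1)\cos\tfrac\psi2,\qquad\cos\tfrac{5\psi}2=(4C^2-2C-1)\cos\tfrac\psi2 .
$$

*Sign.* From Eq. (A2),

$$
\cot\psi=\frac{1-w\xi^2}{2\sqrt w\rho}=\frac{(1-2w)/\rho+w\rho}{2\sqrt w}.
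$$

This decreases with $w$, and at $w=1/3$ it is at least $1/\sqrt3$. For $w\le1/2$ it is convex in $\rho\in[1,\sqrt2]$, so

$$
C\le\max\Big\{\frac{1-w}{1+w},\ \frac1{\sqrt{1+8w}}\Big\}.
$$

Hence $C\ge1/2$ for $w\le1/3$. Also $C\le2/3$, $3/5$ and $1/2$ for $w\ge1/5$, $1/4$ and $3/8$, respectively. Equation (A3) now gives

$$
S<0\quad(w\le1/3),\qquad S>0\quad(w\ge3/8). \tag{B5}
$$

*Derivative.* For any constant $k$, the integrand of $kS-wS'$ is a positive multiple of

$$
\big(\tfrac14-k\big)(2C-1)+\tfrac34\gamma\,(4C^2-2C-1),\qquad\gamma=\frac{1+w\xi^2}m .
$$

Since $m^2=(1+w\xi^2)^2+8w\sin2\theta$, we have $1/2\le\gamma\le1$ for $w\le3/8$. For $k=1$ and $C\ge1/2$, the expression is non-positive. For $k=-1/4$ and $0\le C\le2/3$, it is at most $1/6-5/24<0$. Thus

$$
wS'\ge S\quad(w\le1/5),\qquad wS'>-S/4\quad(1/5\le w\le3/8). \tag{B6}
$$

In particular, $S$ has exactly one zero $w_0$. It lies in $(1/3,3/8)$, and $S'(w_0)>0$.

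Differentiating Eq. (5) gives $wS'=2\langle P(1-P)(-12P^2+10P-1)\rangle$. Maximising the resulting quadratics in $P$ shows that, for all $w$,

$$
wS'+S\le\tfrac{25}6Y,\qquad wS'-\tfrac14S\le\tfrac{15}8Y. \tag{B7}
$$

*Size at small $w$.* The integrand of $-S$ is positive only where $C>1/2$. There $4w\le m^2(1-C^2)$ and $m\le1/C$, so it is at most

$$
(1-C^2)(2C-1)\sqrt{\frac{1+C}{8C}}.
$$

This function increases on $[1/2,3/5]$ to a value below $0.074$. On $[3/5,1]$ it is below $0.22/\sqrt3$. Multiplying by $\pi/2$,

$$
-S<0.2\quad\text{for all }w,\qquad-S<0.12\quad(w\ge1/4). \tag{B8}
$$

*Size at large $w$.* For $w\ge8/3$ the integrand of $S$ is positive. Substitute $\xi=uw^{-1/4}$, use $\rho\le\sqrt2$, and keep only $|u|\le u_0=(8/3)^{1/4}$:

$$
S\ge2\sqrt2\int_0^{u_0}du\,\Big(\frac{m^2}w\Big)^{-3/4}\big|\cos\tfrac{3\psi}2\big|,\qquad m^2=1+8w-6w\xi^2+w^2\xi^4 .
$$

Where $w\xi^2\le1$, which requires $u\le1/u_0$, we have $m^2/w\le67/8$ and $0\le C\le\sqrt{3/67}$. The integrand then exceeds $0.091$.

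Elsewhere $m^2/w\le32/3$ and $0\le-\cot\psi\le u^2/2<1$, so the integrand exceeds $0.119$. Therefore

$$
S>2\sqrt2\Big[\frac{0.091}{u_0}+0.119\Big(u_0-\frac1{u_0}\Big)\Big]>0.36\qquad(w\ge8/3). \tag{B9}
$$

### 4. Proof of (i)

A fixed point of Eq. (11) with $\sigma\ne1$ and $g_1g_2\ne0$ requires $R=0$ and $S_1+\sigma S_2=0$.

*The case $\sigma<0$.* At least one of $S_1$ and $S_2$ is positive, so both must be. Then $1/3<w<3$ by Eq. (B5), and there $R<0$. No fixed point exists.

*The case $\sigma=0$.* Here $U=1/(n+8)$, which lies on $\mathcal M$ only for $n<4$. Stationarity of $w$ requires $w=w_0$. Since $S'(w_0)>0$ and $R<0$, this point is a saddle. The case $g_1=0$ is its mirror image.

*The case $\sigma>0$.* Now $U<1/(n+8)$, so $n<4$ and both $g_i$ are positive. The $S_i$ have opposite signs, and we label the species so that $w<3/8$. For $n=1,3$, the condition $R=0$ further requires $w<1/3$. We show that any such fixed point is unstable.

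Equation (B3) gives

$$
v=\frac U{g_1}=\frac{2(p+q\sigma+Q)}{4-n},\qquad Q^2=(p+q\sigma)^2-\frac{n(4-n)}4\sigma>0 .
$$

By Eqs. (B8) and (B9), $\sigma=-S_1/S_2$ is below $5/9$ if $w\le1/4$, and below $1/3$ otherwise. Substituting these two values of $\sigma$ gives $Q^2\le0$ in the respective ranges of $w$. So $\sigma$ lies below the smaller root of the quadratic $Q^2$.

On that interval $Q$ is concave. Bounding $\partial_\sigma Q$ by its value at $\sigma=0$,

$$
-\partial_\sigma v\ge\frac n{4p}\Big[1-\frac{16pq}{n(4-n)}\Big]\ge0. \tag{B10}
$$

At the fixed point, the Jacobian of Eq. (11) in the variables $(\ln\sigma,\ln w)$ has trace $(g_1-g_2)g_2T$. The prefactor is positive, and

$$
T=nY_2+8qZ_2-2(n+2)X_+\partial_\sigma v+\frac n2\Big[\frac{wS'(w)}\sigma-\frac{S'(1/w)}w\Big].
$$

For $w\ge1/5$, Eqs. (B6), (B7) and $S_1=-\sigma S_2$ show that the last term is at least $-\frac{15}{16}nY_2$. Hence $T>0$.

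For $w\le1/5$, the last term is at least $-\frac{25}{12}nY_2$. By Eqs. (B1) and (B10), the third term is at least $18nq\kappa(1-16pq/3)\ge35n\kappa/9$. With $Y_2\le1$,

$$
T\ge n\Big(\frac{35\kappa}9-\frac{13}{12}\Big)>0 .
$$

The trace is positive in both cases, so the fixed point is unstable.

### 5. Proof of (ii) and (iii)

The instability in (ii) follows from $y_\sigma=-gR$ and Sec. B.2.

For $n=1,3$, the whole region $0<\sigma\le1$, $w\ge3/8$ has $Q^2>0$. In this region $U$ and $g_1$ are bounded above and away from zero. By Eqs. (B5), (B8) and (B9), $S_1+\sigma S_2$ is bounded below by a positive constant. It is bounded above because $|S|\le6Y\le6$.

Thus $w$ increases while $\sigma<1$, and the orbits obey

$$
\frac{d\ln\sigma}{d\ln w}=\frac{2R}{ng_1(S_1+\sigma S_2)} .
$$

Since $Y_1\ge p/4$ and $X_+\to0$, the right-hand side exceeds a positive constant at large $w$. Each orbit therefore meets $\sigma=1$ at a finite $w_\infty$. There $R\ge0$, so $w_\infty>3$. This proves (ii).

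For $n<4$, the branch $g_1>0\ge g_2$ of $\mathcal M$ is the half-plane $U\ge1/(n+8)$, $\ln w\in\mathbb R$. Its only fixed point is the saddle, which lies on the boundary, so there is no periodic orbit. The unstable manifold of the saddle is the boundary itself, so there is no homoclinic loop. By the Poincaré–Bendixson theorem, every bounded trajectory ends at the saddle. This proves (iii).

### 6. Proof of (iv)

The subspace $g_2=0$ is invariant to all orders. For $(n_1,n_2)=(2,5)$ it contains the line of one-loop fixed points $U_1=1/10$, $U_2=1/13$, $pg_1=1/65$. The one-loop stability matrix is triangular, with positive eigenvalues $1$, $1$ and $4/65$.

Along this line,

$$
\frac{d\ln w}{d\ell}=\eta_1-\eta_2=\frac{5S/p^2-6}{8450}\,\epsilon^2 . \tag{B11}
$$

This is positive at $w=1$, where $S/p^2=4/3$.

To bound $S$ from above, write $S=\langle F(s)\rangle$ with $F=2ws(3w-s)/(w+s)^3$. With $u=s/w$,

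$$
F'(s)\le\frac2w\,\frac{3+u^2}{(1+u)^4},
$$

and this majorant decreases with $s$. Since $s=h^2/2+(x-y)^2/2$, the value $F(s)$ exceeds $F(h^2/2)$ by at most $(x-y)^2/2$ times the majorant at $h^2/2$. For $w\ge1$, Eq. (A5) then gives

$$
S\le\int_0^\infty\frac{dh}hF(h^2/2)+\frac1{\sqrt{2w}}\int_0^\infty dv\,\frac{3+v^4}{(1+v^2)^4}=1+\frac{\pi}{2\sqrt{2w}} .
$$

At $w=64$ this gives $S/p^2<1.18$. The analytic function (B11) therefore changes sign from positive to negative at some $w^*\in(1,64)$. This point attracts along the line.

It remains to show that $g_2$ decays. By Eq. (7), it suffices that $R<0$ for $1\le w\le64$. For $w\ge1$ we have $Z_1\le c_1$, so Eq. (8) gives

$$
R\le\frac{Y_1}{13p}-\frac{28}{13}J_1-\frac85J_2-\frac45c_+ .
$$

For $1\le w\le25$, we have $Y_1\le J_1/q$ and $1/(pq)<28$. The first two terms already have a negative sum.

For $25\le w\le64$, the first term is at most $0.08$. The ratio $J_1/p=[a(w)-a(1)]/(w-1)$ decreases with $w$, so Eqs. (A4) and (B2) give

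$$
J_1\ge\frac{25}{26}\,\frac{a(64)-\ln2}{63}>0.0258 .
$$

In addition, $J_2\ge q\kappa>0.0058$ and $c_+\ge4pq\kappa>0.023$. The three negative terms therefore exceed $0.083$ in total magnitude. Hence $R<0$ throughout, and the fixed point (12) is stable.
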